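\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\n{\vskip 0.2cm\noindent}
\def\QED{\par\rightline{QED}}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\NN{\mathbb N}
\def\Hess{\operatorname{Hess}}
\title{A gap below the maximal rank of ordinary webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavalier and Lehmann bounded the rank of an ordinary $d$-web of codimension one in dimension $n$ by a number $\pi'(n,d)$, which affine webs reach. For $n\geq 4$ we obtain a smaller bound for the non-affine webs whose conormals at one point are general.

\medskip
Set $c(n,h)=\binom{n-1+h}{h}$, define $k$ by $c(n,k)\leq d<c(n,k+1)$, and let $\Delta$ be the distance from $d$ to the nearer end of this interval. The rank of such a web is at most
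$$\pi'(n,d)-\bigl\lfloor \delta\,\Delta\,/\,k^{\,n-3+\frac1{n-2}}\bigr\rfloor ,$$
where $\delta>0$ depends only on $n$. The gap tends to infinity along a set of integers $d$ of density one. In the middle of the interval it has order $k^{1-1/(n-2)}$, and no gap larger than $\lceil k/2\rceil$ is possible.

\medskip
When the gap is not zero, a web with general conormals has maximal rank only if it is affine, and this is decided by a tensor built from the second derivatives of its first integrals.
\end{abstract}

\section{Introduction}

Let $W$ be a germ of holomorphic $d$-web of codimension one at the origin of $\CC^n$, given by submersions $u_1,\dots,u_d$. Its {\bf conormals} at a point $x$ are the $d$ points $[du_i(x)]$ of $\PP^{n-1}$, which are assumed distinct. The web is in {\bf strong general position} if any $n$ of them are linearly independent. It is {\bf affine} (or parallelizable) if, in suitable coordinates, each foliation consists of parallel hyperplanes. An abelian relation is an identity $\sum_i f_i(u_i)=\mathrm{constant}$, the $f_i$ being taken modulo constants. The {\bf rank} of $W$ is the dimension of the space of these relations.

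Set $c(n,h)=\binom{n-1+h}{h}$. We assume $d\geq c(n,2)$, and define $k\geq2$ by
$$c(n,k)\leq d<c(n,k+1).$$
The web is {\bf ordinary} if its conormals at a general point impose $\min(d,c(n,h))$ conditions on the forms of degree $h$, for every $h$. Cavalier and Lehmann ([CL]) proved that its rank is then at most
$$\pi'(n,d)=\sum_{h=1}^k\bigl(d-c(n,h)\bigr),$$
with equality for ordinary affine webs. For $d=c(n,k)$, they also characterized equality by the flatness of a connection. Dufour and Lehmann ([DL]) later gave, for every $d$, an algorithm which computes the rank by successive prolongations.

These results do not say which webs reach the bound. For Chern's bound $\pi(n,d)$ ([C]) the answer is known: if $n\geq3$ and $d\geq 2n$, a web in strong general position of rank $\pi(n,d)$ comes from an algebraic curve. This theorem was completed by Tr\'epreau ([T]), after work of Bol and of Chern and Griffiths ([CG]); see [PP1]. Its proof uses the fact that the conormals lie on a rational normal curve, which is impossible for our ordinary webs. For these, the results we know are examples: the webs of ordinary arithmetically Cohen--Macaulay curves (Gruson, Hantout and Lehmann, [GHL]), and webs such as the 15-web of Pereira and Pirio described in [CL].

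Our aim is to show that, for $n\geq 4$ and most $d$, a non-affine web whose rank is maximal, or nearly so, must have special conormals. Set
$$\Delta=\min\bigl(d-c(n,k),\ c(n,k+1)-d\bigr).$$

\begin{theorem}
For every $n\geq4$ there is a constant $\delta>0$ with the following property. Let $d\geq c(n,2)$, and set
$$g(n,d)=\bigl\lfloor \delta\,\Delta\,/\,k^{\,n-3+\frac1{n-2}}\bigr\rfloor .$$
There is a dense, projectively invariant, Zariski open set $\Omega\subset(\PP^{n-1})^d$ such that any $d$-web whose conormals at the origin belong to $\Omega$ is ordinary, and

- either is affine, of rank $\pi'(n,d)$,

- or has rank at most $\pi'(n,d)-g(n,d)$.
\end{theorem}

The assumption concerns only the first derivatives of the $u_i$ at one point. In section 3 we attach to each point a bilinear form $B$, which involves only their first and second derivatives, however large $d$ is.

\begin{theorem}
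Assume that $g(n,d)\geq1$ and that the conormals of $W$ at the origin belong to $\Omega$. The following are equivalent:

$(i)$ $W$ has rank $\pi'(n,d)$;

$(ii)$ $B$ vanishes identically;

$(iii)$ $W$ is affine.
\end{theorem}

For a given $k$, the proportion of the integers $d$ with $g(n,d)=0$ is $O(k^{-1+1/(n-2)})$, and in the middle of the interval $g(n,d)$ has order $k^{1-1/(n-2)}$. We shall see that $g(n,d)$ cannot be replaced by a number larger than $\lceil k/2\rceil$, and that $\Omega$ cannot be replaced by the set of all ordinary configurations. We do not determine the exact gap. Nor do we obtain anything new for $n=3$, or for $d$ equal or close to some $c(n,k)$.

The use of abelian relations to constrain the 2-jets of the leaves comes from the proofs of algebraization ([CG], [T]). Here it leads to a linear problem on general points of $\PP^{n-1}$. When the leaves are hyperplanes, this is the problem of the infinitesimal deformations of degree $-1$ of the cone over these points; for such cones see Pinkham ([P]) and Stevens ([S]). In section 4 we bound the dimension of the space of solutions, using Hirschowitz's method of specialization to a hyperplane ([Hi]). In section 5 we differentiate with respect to the positions of the points, and deduce from this bound a description of all the forms $B$ of small rank. The two theorems are proved in section 6. The last section contains the examples and an application to the genus of projective curves.

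\section{Notations and backgrounds}

\subsection{Points and interpolation}

Let $V$ be a vector space of dimension $n$ (later a cotangent space), $\PP$ the space of its lines, and $S_h$ the space of forms of degree $h$ on $V$, dual to $S^hV$. Each point $p\in\PP$ is represented by a vector $l_p$. For a finite scheme $Z\subset\PP$, let $I_h(Z)\subset S_h$ be the space of forms vanishing on $Z$. We say that $Z$ is \emph{independent in degree $h$} if the codimension of $I_h(Z)$ is the length of $Z$.

The point $p$ with multiplicity $m$ is written $mp$; its length is $c(n,m-1)$. A \emph{doublet} is a scheme of length 2 supported at one point. It is a limit of pairs of points. For a finite set $\Gamma$, we put
$$R_h(\Gamma)=\Bigl\{a\in\CC^\Gamma:\ \sum_p a_p\,l_p^h=0\Bigr\}.$$
A function on $\Gamma$ is orthogonal to $R_h(\Gamma)$ iff it is of the form $p\mapsto G(l_p)$ with $G\in S_h$.

\begin{lemma}
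$(i)$ A general union of points and doublets, of length $\ell\leq\dim U$, imposes $\ell$ conditions on a given subspace $U\subset S_h$.

$(ii)$ A union of distinct multiple points $m_ip_i$ is independent in degree $h$ if $\sum m_i\leq h+1$.

$(iii)$ A union of at most $\lfloor h/3n\rfloor^{n-1}$ general triple points is independent in degree $h$.
\end{lemma}

\noindent Proof: For $(i)$, add the components one at a time, and note that a non-constant quotient of two elements of $U$ has a non-zero differential. For $(ii)$, prescribe the jet at $p_i$ among the multiples of $\prod_{j\neq i}\lambda_j^{m_j}$, where the linear form $\lambda_j$ vanishes at $p_j$ and not at $p_i$. For $(iii)$, put the points on a grid and use Hermite interpolation in each variable.
\QED

\subsection{Lattice configurations}

We recall a classical construction, used by Hartshorne ([Ha]) to deform monomial ideals. Let $P_h$ be the space of polynomials of degree $\leq h$ in affine coordinates $y_v$. Multi-indices are ordered componentwise, and $|\alpha|$ is the height of $\alpha$. Choose \emph{nodes} $c_{v,i}\in\CC$, $i\geq 0$, and set
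$$N_\alpha=\prod_v\prod_{i<\alpha_v}(y_v-c_{v,i}).$$
Let $\Lambda$ be a finite \emph{lower set}: $\alpha\leq\beta\in\Lambda$ implies $\alpha\in\Lambda$. The $N_\alpha$, $\alpha\notin\Lambda$, span an ideal. It defines a scheme $Z(\Lambda)$ of length $\#\Lambda$, and its intersection with $P_h$ is spanned by those $N_\alpha$ for which $|\alpha|\leq h$.

If the nodes of each variable are distinct, $Z(\Lambda)$ consists of the points $(c_{v,\alpha_v})_v$, $\alpha\in\Lambda$. If the only coincidence is $c_{1,i}=c_{1,i+1}$, the points $(i,\alpha')$ and $(i+1,\alpha')$ merge into a doublet whenever both belong to $\Lambda$.

For the nodes $c_{v,i}=i$, let $[\varphi]_\alpha$ be the divided difference of a function $\varphi$ on the box $\{\beta\leq\alpha\}$. The $[\ ]_\alpha$, $\alpha\in\Lambda$, are coordinates on the space of functions on $Z(\Lambda)$. The form $[\ ]_\alpha$ vanishes on $P_{|\alpha|-1}$, and
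$$\Bigl[\varphi\cdot\prod_v\prod_{\alpha_v<i\leq\beta_v}(y_v-i)\Bigr]_\beta=[\varphi]_\alpha\qquad\hbox{for }\alpha\leq\beta.\eqno(1)$$

\subsection{The filtration of abelian relations}

Take coordinates centered at a point $x$, let $V$ be the cotangent space there, and subtract constants so that
$$u_i=l_i+q_i+\cdots,\qquad l_i\in V,\quad q_i\in S^2V.$$
Let $\Gamma$ be the set of the conormals $[l_i]$. Assume that it imposes $\min(d,c(n,h))$ conditions in each degree $h$.

If $\sum f_i(u_i)=0$ with $f_i(u)=a_iu^h+O(u^{h+1})$ for all $i$, then $a\in R_h(\Gamma)$. Let $A_h\subset R_h(\Gamma)$ be the space of the vectors $a$ so obtained. The rank $\mathrm{rk}_xW$ at $x$ is $\sum_{h\geq1}\dim A_h$. Since $R_h(\Gamma)=0$ for $h>k$, we get
$$\pi'(n,d)-\mathrm{rk}_xW=\sum_{h=1}^k\dim\bigl(R_h(\Gamma)/A_h\bigr).\eqno(2)$$
This gives the bound of [CL], and equality for affine webs. The relations at the origin remain independent at nearby points, so $\mathrm{rk}_xW\geq \mathrm{rk}_0W$ for small $x$.

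\section{Definition of the bilinear form $B$}

For $p\in\PP$, let ${\cal D}_p$ be the space of linear forms on $I_{k+1}(p)$ which vanish on $I_{k+1}(3p)$. By Euler's formula, the 2-jet of a form $F$ at $p$ is equivalent to its Hessian at $l_p$. Hence
$$q\longmapsto\bigl(F\mapsto\langle q,\Hess F(l_p)\rangle\bigr)$$
identifies $S^2V/\CC l_p^2$ with ${\cal D}_p$. For $Q=(Q_p)\in\bigoplus_{p\in\Gamma}{\cal D}_p$, we set
$$B_Q(a,F)=\sum_{p\in\Gamma}a_p\,Q_pF,\qquad a\in R_k(\Gamma),\quad F\in I_{k+1}(\Gamma).$$
We use the same notation when $F$ vanishes only on the support of $a$.

\begin{definition}
The element $Q$ is \emph{trivial} if there is a linear map $\gamma:V\to S^2V$ such that $Q_p$ is the class of $\gamma(l_p)$ for every $p$.
\end{definition}

In this case $B_Q=0$, because $\langle\gamma(l),\Hess F(l)\rangle$ is a form of degree $k$ in $l$.

For a web, the $q_i$ define an element $Q(x)$, and we set $B(x)=B_{Q(x)}$. A change of coordinates tangent to the identity adds a trivial element to $Q(x)$. Replacing $u_i$ by a function of $u_i$ rescales $(l_i,q_i)$ and adds a multiple of $l_i^2$ to $q_i$. So the rank of $B(x)$ is an invariant of the web.

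\begin{lemma}
The rank of $B(x)$ is at most $\pi'(n,d)-\mathrm{rk}_xW$.
\end{lemma}

\noindent Proof: Let $a\in A_k$. The terms of degree $k+1$ in a corresponding relation give $k\sum a_il_i^{k-1}q_i+\sum b_il_i^{k+1}=0$ for some scalars $b_i$. Pairing with $F\in I_{k+1}(\Gamma)$, we get $B(a,F)=0$. Now use (2).
\QED

\begin{lemma}
Consider a web in strong general position, with $n\geq3$ and at least $n+1$ foliations. The points $x$ where $Q(x)$ is trivial form an analytic set. If this set is a neighbourhood of the origin, the web is affine.
\end{lemma}

\noindent Proof: Suppose $\gamma(l_i)=c_il_i^2$ for all $i$. Normalizing $l_{n+1}=l_1+\dots+l_n$, we get $\sum_{i\leq n}c_il_i^2=c_{n+1}(l_1+\dots+l_n)^2$, hence $\gamma=0$. The trivial elements therefore form a sub-bundle, which proves the first assertion.

If $Q(x)$ is always trivial, $\gamma$ depends holomorphically on $x$. It defines a torsion-free connection such that $\nabla du_i=c_i\,du_i\otimes du_i$ for some functions $c_i$. The curvature sends $du_i$ to $(dc_i\wedge du_i)\otimes du_i$. An endomorphism having $n+1$ eigenvectors in general position is scalar, so the 2-form $dc_i\wedge du_i$ does not depend on $i$. Being divisible by three independent 1-forms, it is zero. Thus $\nabla$ is flat, and in flat coordinates each $du_i$ has a constant direction.
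\QED

\section{Estimation of the spaces $T(A,U)$}

For subspaces $A\subset R_k(\Gamma)$ and $U\subset I_{k+1}(\Gamma)$, let $T(A,U)$ be the space of the $Q$ such that $B_Q$ vanishes on $A\times U$. If $A'\subset A$ and $U'\subset U$ have codimension at most $t$, then restricting $B_Q$ to $A\times U$ gives
$$\dim T(A',U')\leq\dim T(A,U)+t\,(\dim A+\dim U).\eqno(3)$$

In sections 4 to 6 we assume $n\geq4$. We use a small constant $\eta>0$ and large integers $K_0,K_1,K_2,K_3,K$. They depend only on $n$, and are chosen in this order. Set
$$e=\lceil k^{1/(n-2)}\rceil,\qquad \sigma_j=K_1\,e\,j^{n-3},\qquad b_j=\lfloor\eta j^{n-2}\rfloor,\qquad\sigma=\sigma_k .$$

\begin{proposition}
Assume $k\geq K_2e$. Let $\Gamma_0$ be a general set of $c(n,k)+\sigma$ points. Let $\Theta$ be a general union of points and of at most $b_k$ doublets, such that $\Gamma_0\cup\Theta$ has length $c(n,k+1)-\sigma$. Then $R_k(\Gamma_0)$ and $I_{k+1}(\Gamma_0\cup\Theta)$ have dimension $\sigma$, and
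$$\dim T\bigl(R_k(\Gamma_0),I_{k+1}(\Gamma_0\cup\Theta)\bigr)\leq K_3\,\sigma.$$
\end{proposition}

The proof is an induction on the degree. Fix $j$ with $K_2e<j\leq k$, and put $\rho=\sigma_j-\sigma_{j-1}$. Since $j\leq e^{n-2}$, we have
$$\rho\geq K_1ej^{n-4}\geq K_1(j/e)^{n-3},\qquad \rho\leq \frac{nK_1}{K_2}\,j^{n-3},\qquad\sigma_j\leq\frac{K_1}{K_2}\,j^{n-2}.$$
The numerical inequalities below follow from these, and from the fact that $c(n-2,j)$ and $c(n-1,j)$ have order $j^{n-3}$ and $j^{n-2}$.

Take homogeneous coordinates $(y_0,\dots,y_{n-2},z)$, and let $H$ be the hyperplane $z=0$. We choose general data as follows:

- a set $\Gamma_1\subset H$ of $c(n-1,j)+\rho$ points, and a union $\Theta_1\subset H$ of points and of $b_j-b_{j-1}$ doublets, with $\Gamma_1\cup\Theta_1$ of length $c(n-1,j+1)-\rho$;

- a set $\Gamma_2\subset\PP$ of $c(n,j-1)+\sigma_{j-1}$ points, and a union $\Theta_2\subset \PP$ of points and of $b_{j-1}$ doublets, with $\Gamma_2\cup\Theta_2$ of length $c(n,j)-\sigma_{j-1}$.

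\noindent Let $U_1$ be the space of forms of degree $j+1$ on $H$ vanishing on $\Gamma_1\cup\Theta_1$, and let $U_2=I_j(\Gamma_2\cup\Theta_2)$. Their dimensions are $\rho$ and $\sigma_{j-1}$. The next two lemmas concern these general data. Each is proved by its own specialization.

\subsection{The part transverse to $H$}

\begin{lemma}
Consider the families $(D_p)_{p\in\Gamma_1}$ of linear forms on $S_j$, with $D_p$ vanishing on $I_j(2p)$, such that $\sum a_pD_pG=0$ for all $a\in R_j(\Gamma_1)$ and $G\in U_2$. They form a space of dimension at most $n\,c(n-1,2)$.
\end{lemma}

\noindent Proof: By semi-continuity, we may replace $U_2$ by any of its limits in the Grassmannian. We may also replace $\Gamma_1$ by any subset of $H$ of the same cardinality which lies on no hypersurface of degree $j$ of $H$.

\n\emph{Choice of $U_2$.} Work in the chart $z=1$. From $\{|\alpha|\leq j\}$, remove the $\alpha$ of height $j-1$ with $\alpha_2\leq K_0e$, and those of height $j$ with $\alpha_2\leq K_0e+1$. Their number is at most $2(K_0e+2)c(n-2,j)\leq\sigma_{j-1}$. Remove further multi-indices of height $j$ until $\sigma_{j-1}$ have been removed. What remains is a lower set.

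If the first two nodes of $y_1$ coincide, its scheme has at least $c(n-1,j-3)\geq b_{j-1}$ doublets, so it is a specialization of $\Gamma_2\cup\Theta_2$. When all the nodes tend to 0, $U_2$ tends to the span of the removed monomials. From now on we use the chart $y_0=1$, and we may assume
$$z^iy^\alpha\in U_2\quad\hbox{whenever}\quad i\leq1,\ \ \alpha_2\leq K_0e,\ \ i+|\alpha|\leq j.\eqno(4)$$

\n\emph{Choice of $\Gamma_1$.} Call $\beta\in\NN^{n-2}$ a \emph{corner} if $|\beta|=j+2$ and $e$ divides $\beta_2,\dots,\beta_{n-2}$. Let $\Lambda$ be the lower set generated by the corners, with nodes $c_{v,i}=i$. It contains every $\alpha$ of height $\leq j-ne$. So the number $N$ of the $\alpha\notin\Lambda$ of height $\leq j$ is at most $ne\,c(n-2,j)$. The polynomials of $P_j$ vanishing on $Z(\Lambda)$ form a space of dimension $N$. Moreover $\Lambda$ has at most $n(4j/e)^{n-3}<\rho$ elements of height $>j$.

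Take $\Gamma_1=Z(\Lambda)\cup E$, where $E\subset H$ is general of the required cardinality. Then
$$N+1\leq\#E\leq N+\rho\leq(n+1)\,e\,c(n-2,j).$$
For each $p\in E$, the set $\Gamma_1\setminus\{p\}$ lies on no hypersurface of degree $j$ of $H$. Hence some $a^*\in R_j(\Gamma_1)$ vanishes nowhere on $E$.

Furthermore, the 1-jets of an element of $U_2$ at the points of $E$ may be prescribed arbitrarily. This is an open condition. By (4) and Hermite interpolation, it holds on a grid with $\lfloor K_0e/2\rfloor$ values of $y_2$ and $\lfloor j/2n\rfloor$ values of each other $y_v$. Such a grid has more than $\#E$ points.

\n\emph{Computation.} Write $D=\varphi_0+\sum_{v=1}^{n-2}\varphi_v\partial_v+\varphi_{n-1}\partial_z$, where the $n$ coefficients are functions on $\Gamma_1$. Let $G(y)$ have degree $\leq j-1$, and degree $<e$ in $y_2$. Then $G$, $y_vG$ and $zG$ belong to $U_2$, and
$$D(y_vG)-y_vDG=\varphi_vG,\qquad D(zG)=\varphi_{n-1}G.$$
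For a corner $\beta$, both $\varphi\mapsto[\varphi]_\beta$ and $\varphi\mapsto[y_v\varphi]_\beta$ belong to $R_j(\Gamma_1)$. Hence $[\varphi_vG]_\beta=0$ for $1\leq v\leq n-1$.

Any $\alpha\in\Lambda$ lies below a corner $\beta$ with $\beta_2-\alpha_2<e$. If $|\alpha|\geq3$, the product in (1) is an admissible $G$, and we get $[\varphi_v]_\alpha=0$. Thus each of $\varphi_1,\dots,\varphi_{n-1}$, restricted to $Z(\Lambda)$, lies in a space of dimension $c(n-1,2)$. If these restrictions vanish, then $DG=\varphi_0G$ on $Z(\Lambda)$, and the same conclusion holds for $\varphi_0$.

Finally, if $D$ vanishes on $Z(\Lambda)$, then $\sum_{p\in E}a^*_pD_p$ vanishes on $U_2$, and so $D=0$.
\QED

\subsection{The part tangent to $H$}

\begin{lemma}
For each $p\in\Gamma_1$, let $Q_p$ be a linear form on the forms of degree $j+1$ on $H$ vanishing at $p$, which depends only on their 2-jet at $p$. Assume that for every $F\in U_1$ there is $G\in I_j(\Gamma_2)$ with $Q_pF=G(l_p)$ for all $p\in \Gamma_1$. Then $Q=0$.
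\end{lemma}

\noindent Proof: By semi-continuity, it is enough to treat one specialization in which $U_1$ and $I_j(\Gamma_2)$ keep their dimensions, and $I_j(\Gamma_2)$ injects into $\CC^{\Gamma_1}$. Put $j'=j-n$.

\n\emph{Choice of $\Gamma_2$.} In the chart $z=1$, take the lattice configuration, with distinct nodes, formed by all the $\alpha$ of height $<j$ and by $\sigma_{j-1}$ multi-indices of height $j$. Then $I_j(\Gamma_2)$ restricts isomorphically onto the span of the other monomials of degree $j$ on $H$. Since $\sigma_{j-1}\geq(n+e+4)c(n-2,j)$, we may arrange that, in the chart $y_0=1$ of $H$,
$$I_j(\Gamma_2)|_H\subset P_{j'-e-4}.\eqno(5)$$

\n\emph{Choice of $\Gamma_1$ and $\Theta_1$.} Let $m=\lceil j/e\rceil$. For $\kappa\in\NN^{n-2}$ of height $m$, define $\beta(\kappa)$ by $\beta(\kappa)_v=\lceil\kappa_vj'/m\rceil$. Its height is between $j'$ and $j$. From $\{|\alpha|\leq j+1\}$, remove the $\alpha$ such that $\alpha\geq\beta(\kappa)$ for some $\kappa$. Their number is at most $c(n-2,m)\,c(n-1,n+1)\leq\rho$. Remove further multi-indices of height $j+1$ until $\rho$ have been removed, and call $\Lambda$ the remaining lower set.

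Take distinct nodes, except that $c_{1,i}=c_{1,i+1}$ for $i=j-\lfloor j/8\rfloor$. Then $Z(\Lambda)$ has at least $c(n-2,j'-i-2)\geq b_j-b_{j-1}$ doublets. The number of $\alpha\in\Lambda$ with $\alpha_1\in\{i,i+1\}$ is at most
$$2c(n-2,j+1-i)\leq c(n-2,j+1)-2\rho .$$
So we can specialize $\Gamma_1\cup\Theta_1$ to $Z(\Lambda)$ in such a way that $\Gamma_1$ consists of points with $\alpha_1\notin\{i,i+1\}$, and contains all such points of height $<j'$. After renumbering the nodes of $y_1$, we see that $\Gamma_1$ contains the configuration of $\{|\alpha|\leq j'-3\}$. Therefore
$$P_{j'-3}\hbox{ injects into }\CC^{\Gamma_1}.\eqno(6)$$

The polynomials $F_\kappa=N_{\beta(\kappa)}$ and $y_vF_\kappa$ belong to $U_1$. We claim that the $dF_\kappa$ span the cotangent space at each point $\alpha$ of $\Gamma_1$. Indeed, the multi-index $(\lfloor\alpha_vm/j'\rfloor)_v$ has height $<m$, because $\alpha\in\Lambda$. Raise its $v$-th entry to get some $\kappa$ of height $m$. Exactly one linear factor of $F_\kappa$ vanishes at $\alpha$, and $dF_\kappa$ is there a non-zero multiple of $dy_v$.

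\n\emph{Computation.} Write $Q=\sum q^{vw}\partial_v\partial_w+\sum\xi^v\partial_v$, with $q^{vw}$ symmetric. For $F$ vanishing on $\Gamma_1$, set
$$Q^vF=Q(y_vF)-y_vQF=2\sum_wq^{vw}\partial_wF .$$
On $\Gamma_1$ we have $Q^v(fF)=f\,Q^vF$ for any polynomial $f$. Fix $v$. By (5), $Q^vF_\kappa$ is the restriction of some $G_\kappa\in P_{j'-e-3}$.

If $\kappa'$ is obtained from $\kappa$ by moving one unit from one entry to another, then $fF_\kappa=f'F_{\kappa'}$ for some non-zero $f,f'\in P_e$. Hence $fG_\kappa-f'G_{\kappa'}$ vanishes on $\Gamma_1$, and is zero by (6). So the rational function $G_\kappa/F_\kappa$ does not depend on $\kappa$.

Since $n-2\geq2$, one of the $F_\kappa$ is a polynomial in $y_1$ alone, and another is a polynomial in $y_2$ alone. They are coprime, so this rational function is a polynomial. It is zero, because $\deg G_\kappa<\deg F_\kappa$. By the claim, all the $q^{vw}$ vanish. But then $Q(fF)=f\,QF$, and the same argument applied to $QF_\kappa$ gives $\xi^v=0$.
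\QED

\n{\bf Proof of proposition 4.1:} The first assertion follows from lemma 2.1$(i)$. By semi-continuity, we may assume that $\Theta$ has exactly $b_k$ doublets. Let $t_j$ be the dimension of the space $T$ in the statement, with $j,\sigma_j,b_j$ in place of $k,\sigma,b_k$.

To bound $t_j$, specialize to $\Gamma=\Gamma_1\cup\Gamma_2$ and $\Theta=\Theta_1\cup\Theta_2$. A form of degree $j$ vanishing on $\Gamma_1$ is divisible by $z$, so $I_j(\Gamma)=0$. The space $U=I_{j+1}(\Gamma\cup\Theta)$ has dimension at least $\sigma_j$, so the sequence
$$0\to zU_2\to U\to U_1\to0$$
is exact. Thus $R_j(\Gamma)$ and $U$ have their general dimensions, and $t_j\leq\dim T(R_j(\Gamma),U)$.

Let $Q$ belong to this last space. For every $F\in U$, the function $p\mapsto Q_pF$ on $\Gamma$ is given by a form $\widetilde QF\in S_j$. The family $D_pG=Q_p(zG)$, $p\in\Gamma_1$, satisfies the condition of lemma 4.2.

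Suppose that $D=0$. Then $Q_pF$ depends only on $F|_H$ for $p\in\Gamma_1$, and $\widetilde Q(zG)$ is divisible by $z$ for $G\in U_2$. Hence $Q'_pG=Q_p(zG)/z(l_p)$, $p\in\Gamma_2$, defines an element $Q'$ of $T(R_{j-1}(\Gamma_2),U_2)$.

Suppose that $Q'=0$ as well. Then $Q$ vanishes on $\Gamma_2$, so $\widetilde QF\in I_j(\Gamma_2)$ for all $F\in U$, and $Q=0$ by lemma 4.3. Consequently
$$t_j\leq t_{j-1}+n\,c(n-1,2).$$
For $j=K_2e$, counting the unknowns gives $t_j=O(e^{n-1})$. Since $e^{n-2}=O(k)$, we obtain $t_k=O(ek)$, and $ek\leq\sigma$.
\QED

\section{The forms $B_Q$ of small rank}

\begin{proposition}
Let $t\geq0$ be an integer such that $\Delta\geq K(t+1)\sigma$, and let $\Gamma$ be a general set of $d$ points. If $B_Q$ has rank at most $t$, then $Q$ agrees with a trivial element outside at most $t$ points of $\Gamma$.
\end{proposition}

\subsection{Conditions of generality}

Set $\tau=(K_3+2t)\sigma$ and $w=n\tau$. Since $\Delta=O(k^{n-2})$, the ratios
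$$w/\Delta,\qquad w/k^{n-2},\qquad (t+1)k/\Delta,\qquad (t+1)e/k\eqno(7)$$
are as small as we wish when $K$ is large. In particular $k\geq K_2e$, $w\leq b_k$, $\sigma+3w\leq\Delta$ and $3(t+1)\leq k\leq\sigma$. Fix $t+1$ disjoint lines in $\PP$. Let $S'\subset S_{k+1}$ be the space of forms vanishing to order 3 along them; its codimension is $O((t+1)k)$.

By lemma 2.1 and proposition 4.1, a general $\Gamma$ has the following properties.

\n(G1) Every subset of $\Gamma$ imposes the maximal number of conditions in each degree.

\n(G2) If any $2w$ points of $\Gamma$ are replaced by triple points, the resulting scheme is independent in degree $k+1$.

\n(G3) $\Gamma$ imposes $d$ conditions on $S'$. Equivalently, $I_{k+1}(\Gamma)+S'=S_{k+1}$.

\n(G4) Let $\Gamma_0\subset\Gamma$ have $c(n,k)+\sigma$ points. If at most $w$ points of $\Gamma\setminus\Gamma_0$ are replaced by doublets with general directions, then $\Gamma\setminus\Gamma_0$ becomes a subscheme of some $\Theta$ satisfying the conclusion of proposition 4.1.

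\subsection{Variation of the points}

We argue by contradiction. Consider the quadruples $(\Gamma,Q,A,U)$ in which $Q$ violates the conclusion, and $A\subset R_k(\Gamma)$, $U\subset I_{k+1}(\Gamma)$ are subspaces of codimension $t$ contained in the left and right kernels of $B_Q$. They form a constructible set. If the proposition fails, this set dominates $\PP^d$. By generic smoothness, we may then choose $Q,A,U$ as holomorphic functions of $\Gamma$ on a ball where (G1)--(G4) hold. We take the $l_p$ in an affine hyperplane of $V$, and we shrink the ball when necessary.

For $p\in\Gamma$, choose $L_p\in I_{k+1}(\Gamma\setminus\{p\})$ with $L_p(l_p)=1$. Let $\partial_{p,v}$ denote the derivative when $p$ moves in the direction $v$ and the other points stay fixed.

\begin{lemma}
If $a\in A$, $a_p=0$ and $F\in U$, then
$$B_{\partial_{p,v}Q}(a,F)=B_Q(a,L_p)\ \partial_vF(l_p).$$
\end{lemma}

\noindent Proof: Replace $l_p$ by $l_p+sv$. The vector $a$ still belongs to $R_k(\Gamma(s))$, and
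$$F_s=F-\frac{F(l_p+sv)}{L_p(l_p+sv)}\,L_p$$
belongs to $I_{k+1}(\Gamma(s))$. They differ by $O(s)$ from elements of $A(s)$ and $U(s)$ respectively. Hence $B_{Q(s)}(a,F_s)=O(s^2)$. Differentiate at $s=0$.
\QED

Choose a subset $\Gamma^\flat$ of $c(n,k)+t$ points such that $A$ projects isomorphically onto $\CC^{\Gamma\setminus\Gamma^\flat}$. For $p\notin\Gamma^\flat$, let $a^p$ be the element of $A$ which is supported on $\Gamma^\flat\cup\{p\}$ and equals 1 at $p$. Enlarge $\Gamma^\flat$ to a subset $\Gamma_0$ of $c(n,k)+\sigma$ points, and let $Q^0$ be the restriction of $Q$ to $\Gamma_0$.

\begin{lemma}
Let $J\subset\Gamma\setminus\Gamma_0$ have at most $w$ points. For general directions $(v_p)_{p\in J}$, the vectors $\partial_{p,v_p}Q^0$ span a space of dimension at most $\tau$.
\end{lemma}

\noindent Proof: Take $\Theta$ as in (G4). By lemma 5.2, these vectors belong to
$$T\bigl(A\cap R_k(\Gamma_0),\ U\cap I_{k+1}(\Gamma_0\cup\Theta)\bigr).$$
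By (3), this space has dimension at most $K_3\sigma+2t\sigma$.
\QED

For distinct $p,p'\notin\Gamma_0$, set $M(p,p')=B_Q(a^p,L_{p'})$. This does not depend on the choice of $L_{p'}$. We may assume that each of these holomorphic functions is either identically zero or nowhere zero.

\begin{lemma}
There is a set $Y\subset\Gamma\setminus\Gamma_0$ of at most $2w$ points such that $M(p,p')=0$ whenever $p$ and $p'$ are both outside $\Gamma_0\cup Y$.
\end{lemma}

\noindent Proof: Let $Y$ be the union of a maximal family of disjoint pairs $(p_i,p'_i)$ with $M(p_i,p_i')\neq0$. It is enough to show that there cannot be $w$ such pairs.

Suppose that there are. By (G2), the direct sum of the ${\cal D}_p$ over these $2w$ points injects into $I_{k+1}(\Gamma)^*$. So its map to $U^*$ has a kernel of dimension at most $t$, and becomes injective after we discard at most $t$ pairs. More than $\tau$ pairs remain. By lemma 5.3, some combination $\dot Q=\sum c_i\,\partial_{p'_i,v_i}Q$ over these pairs, with $c\neq0$, vanishes on $\Gamma_0$. For each remaining index $h$, lemma 5.2 applied to $a^{p_h}$ gives
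$$\dot Q_{p_h}F=\sum_ic_i\,M(p_h,p'_i)\,\partial_{v_i}F(l_{p'_i})\qquad\hbox{for all }F\in U.$$
Injectivity forces $c_hM(p_h,p'_h)=0$. Thus $c=0$, a contradiction.
\QED

\n{\bf Proof of proposition 5.1:} Set
$$U^+=\bigl\{F\in I_{k+1}(\Gamma_0\cup Y):\ B_Q(a,F)=0\hbox{ for all }a\in R_k(\Gamma^\flat)\bigr\}.$$
This space contains $U$, and has codimension at most $t$ in $I_{k+1}(\Gamma_0\cup Y)$. For $F\in U^+$, let $\widetilde QF$ be the unique form of degree $k$ taking the values $Q_pF$ on $\Gamma^\flat$. Both $U^+$ and $\widetilde Q$ depend only on $\Gamma_0\cup Y$ and $Q^0$.

Let $p\in\Gamma\setminus(\Gamma_0\cup Y)$, and let $F\in U^+$ vanish at $p$. Modulo $I_{k+1}(\Gamma)$, $F$ is a combination of the $L_{p'}$ with $p'\notin\Gamma_0\cup Y\cup\{p\}$. So $B_Q(a^p,F)=0$ by lemma 5.4. As $a^p$ is also orthogonal to the values of $\widetilde QF$, we get $Q_pF=(\widetilde QF)(l_p)$. In particular,
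$$(\widetilde QF)(l_p)=0\qquad\hbox{for all }F\in U^+\cap I_{k+1}(3p).\eqno(8)$$

We next show that (8) holds for all $p$ in an open subset of $\PP$. Choose a set $J$ of $w$ points of $\Gamma$ outside $\Gamma_0\cup Y$, and regard $Q^0$ as a function of these points only. Lemma 5.3, applied to $n-1$ general families of directions, shows that its differential has rank at most $(n-1)\tau<w$. Fix a configuration $\Gamma$ of the ball where this rank is maximal. The image of the differential is spanned by fewer than $w$ partial derivatives, so some $p\in J$ is involved in none of them. By the constant rank theorem, the level set of $Q^0$ through $\Gamma$ projects submersively onto the position of $p$. Along this level set $U^+$ and $\widetilde Q$ are constant, which proves the assertion.

Let $X\subset\PP$ be the algebraic set of the points $p$ where the map $F\mapsto\Hess F(l_p)$, from $U^+$ to $S^2V^*$, is not onto. Suppose that $X$ meets each of our $t+1$ lines. We then get $t+1$ non-zero linear forms, depending on the 2-jets at distinct points of these lines, which vanish on $U^+$. By lemma 2.1$(ii)$ and (G3), they are independent on $I_{k+1}(\Gamma)$, hence on $I_{k+1}(\Gamma_0\cup Y)$. This contradicts the codimension of $U^+$. So $X$ misses a line, and has codimension at least 2.

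By analytic continuation, (8) holds on $\PP\setminus X$. On the cone over this set there is therefore a unique holomorphic map $\gamma$ to $S^2V$ such that
$$(\widetilde QF)(l)=\langle\gamma(l),\Hess F(l)\rangle\qquad\hbox{for all }F\in U^+.$$
It is homogeneous of degree 1. By Hartogs' theorem it extends to $V$, so it is linear.

For $F\in U$, the function $p\mapsto Q_pF$ on the whole of $\Gamma$ is given by a form of degree $k$, which must be $\widetilde QF$. Hence each $Q_p-\gamma(l_p)\in{\cal D}_p$ vanishes on $U$. If $t+1$ of them were non-zero, they would be independent on $I_{k+1}(\Gamma)$ by (G2), whereas $U$ has codimension $t$. So $Q$ satisfies the conclusion of the proposition, contrary to its choice.
\QED

\section{Computation of the gap}

Take $\delta=1/(2KK_1)$. If $g(n,d)=0$, we define $\Omega$ by (G1), and theorem 1.1 is the bound of [CL]. Assume $g(n,d)\geq1$, and set $t=g(n,d)-1$. Since $e\leq 2k^{1/(n-2)}$, we have $\Delta\geq K(t+1)\sigma$. A general $\Gamma$ has one more property.

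\n(G5) If $\nu(2m+1)\leq5t$, and any $\nu$ points of $\Gamma$ are given the multiplicity $2m+1$, the resulting scheme is independent in degree $k+1$.

\n Indeed, (7) gives $5t\leq k/e$, hence $(5t)^{n-2}\leq k^{n-3}$. The multiple points are independent by lemma 2.1$(ii)$. Their total length is at most
$$\nu(2m+1)^{n-1}\leq(5t)^{n-1}\leq5t\sigma\leq\Delta,$$
so lemma 2.1$(i)$ applies to the other points.

Let $\Omega$ be a dense Zariski open set on which (G1) and (G5) hold, as well as the conclusion of proposition 5.1 for the two values $0$ and $t$. These properties are projectively invariant, so we may take $\Omega$ invariant. If the conormals at the origin belong to $\Omega$, so do those at nearby points, and the web is ordinary and in strong general position.

\n{\bf Proof of theorem 1.2:} By lemma 3.2, $(i)$ implies $(ii)$. If $(ii)$ holds, $Q(x)$ is trivial for all $x$ by proposition 5.1, and $(iii)$ follows from lemma 3.3. Finally $(iii)$ implies $(i)$ by (2).
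\QED

\n{\bf Proof of theorem 1.1:} Assume that the rank is at least $\pi'(n,d)-t$. We must show that $W$ is affine.

By lemma 3.2 and proposition 5.1, at each point $x$ near the origin, $Q(x)$ becomes trivial after deleting $t$ foliations. There are finitely many ways to delete them, and each works on an analytic set. So one of them works everywhere. By lemma 3.3, there are coordinates in which $d-t$ of the foliations consist of parallel hyperplanes. Let $\Sigma$ be the set of the indices of the foliations which are not of this kind, and let $\nu=\#\Sigma\leq t$. We take $u_i$ linear for $i\notin\Sigma$, and we suppose $\nu\geq1$.

Center the coordinates at a general point $x$. For $i\in\Sigma$ we have $q_i\notin\CC l_i^2$, since the direction of $du_i$ is not constant. There are two possibilities.

$(a)$ The form $l_i$ does not divide $q_i$.

$(b)$ The form $l_i$ divides $q_i$ at every point, so that the leaves are hyperplanes. The leaf $u_i=c$ then has an equation $l_i=c(1-\lambda_i)+O(c^2)$, with $\lambda_i\in V$. Hence $u_i\equiv l_i/(1-\lambda_i)$ modulo $l_i^2$, and $\lambda_i\notin\CC l_i$.

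Let $1\leq m\leq\lfloor t/\nu\rfloor+1$, so that $\nu(2m+1)\leq5t\leq k$, and put $h=k+1-m$. Consider a relation $\sum f_i(u_i)=0$ with $f_i(u)=a_iu^h+O(u^{h+1})$. Let $\Phi_i\in S^{k+1}V$ be the part of degree $k+1$ of $f_i(u_i)$.

For $i\notin\Sigma$, $\Phi_i$ is a multiple of $l_i^{k+1}$. For $i\in\Sigma$, it is a combination of products of at least $h$ homogeneous components of $u_i$, of which at most $m$ are not linear. So it is divisible by $l_i^{h-m}=l_i^{k+1-2m}$, and as a linear form on $S_{k+1}$ it depends only on the $2m$-jet at $[l_i]$. Since $\sum\Phi_i=0$, (G5) shows that every $\Phi_i$ vanishes. But in cases $(a)$ and $(b)$ we have respectively
$$\Phi_i\equiv a_i\binom hm l_i^{h-m}q_i^m\pmod{l_i^{h-m+1}},$$
$$\Phi_i\equiv a_i\binom{h+m-1}{m}l_i^h\lambda_i^m\pmod{l_i^{h+1}}.$$
Therefore $a_i=0$ for all $i\in\Sigma$.

On the other hand, $R_h(\Gamma)$ projects onto $\CC^\Sigma$, by (G1) and the inequality $d-\nu\geq c(n,k)$. So $A_h$ has codimension at least $\nu$ in $R_h(\Gamma)$. Summing over $m$, formula (2) gives
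$$\pi'(n,d)-\mathrm{rk}_xW\geq\nu\bigl(\lfloor t/\nu\rfloor+1\bigr)>t.$$
This contradiction shows that $\Sigma$ is empty.
\QED

\section{Examples}

\subsection{Non-linearizable webs of nearly maximal rank}

We shall use twice the following remark. For a linear map $\gamma:V\to S^2V$, the condition that $l$ divide $\gamma(l)$ is given by cubic equations in $l$: the quadratic form $\gamma(l)$ must vanish on the contractions $\iota_l\omega$, $\omega\in\bigwedge^2V^*$. So if it holds on a set which lies on no cubic, it holds for all $l$.

\begin{proposition}
Assume $n\geq3$, $k\geq3$ and $d>c(n,k)$. Any $\Gamma$ satisfying {\rm (G1)} is the set of conormals at the origin of a web of rank at least $\pi'(n,d)-\lceil k/2\rceil$, whose leaves cannot all be transformed into hyperplanes.
\end{proposition}

\noindent Proof: Take $u_i=l_i$ for $i<d$, and $u_d=l_d+q$, where the quadratic form $q$ is not divisible by $l_d$. The first $d-1$ foliations carry $\pi'(n,d)-k$ independent relations. Every polynomial of degree $\leq k$ is a sum of polynomials in the single variables $l_1,\dots,l_{d-1}$. So the powers $u_d^{\,j}$, $1\leq j\leq\lfloor k/2\rfloor$, give $\lfloor k/2\rfloor$ further relations.

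A linearization would give a map $\gamma$ such that $l_i$ divides $q_i+\gamma(l_i)$ for all $i$. By the remark, $l_d$ would divide $\gamma(l_d)$, hence $q$.
\QED

\subsection{Ordinary webs with special conormals}

\begin{proposition}
For $n\geq3$, $k\geq2$ and $c(n,k)<d<c(n,k+1)$, there is a non-affine ordinary $d$-web of rank $\pi'(n,d)$.
\end{proposition}

\noindent Proof: Let $\zeta$ be a primitive $(k+1)$-th root of unity. We start from the planar web with first integrals $x_1+\zeta^ix_2$ $(0\leq i\leq k)$ and $x_1x_2$, which is known to have maximal rank ([MPP], [PP2]). We add $d-k-2$ general linear forms on $\CC^n$, and work near a general point.

By lemma 2.1$(i)$ this web is ordinary, and its $d-1$ linear first integrals carry $\pi'(n,d)-k$ relations. The identities
$$\sum_{i=0}^k\zeta^{-ij}(x_1+\zeta^ix_2)^{2j}=(k+1)\binom{2j}{j}(x_1x_2)^j,\qquad1\leq j\leq k,$$
give $k$ more. The web is not affine, since four of its conormals are collinear with a non-constant cross-ratio.
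\QED

These webs are not in strong general position.

\subsection{Algebraic webs}

\begin{corollary}
Assume $n\geq4$ and $g(n,d)\geq1$. Let $C\subset\PP^n$ be a reduced curve of degree $d$, having a transversal hyperplane section which belongs to $\Omega$. Then either $C$ is a union of $d$ concurrent lines, or its arithmetic genus is at most $\pi'(n,d)-g(n,d)$.
\end{corollary}

\noindent Proof: Near the given hyperplane, $C$ defines a web by hyperplanes on the dual projective space, whose conormals are the points of the section. By Abel's theorem ([CG], [PP1]), its rank is at least $h^0(\omega_C)\geq p_a(C)$. By theorem 1.1, it remains to consider the case where this web is affine.

Write the flat connection of lemma 3.3 in an affine chart of the dual projective space. Since the leaves are hyperplanes, $l_i$ divides $\gamma(l_i)$ for all $i$. By the remark, $l$ divides $\gamma(l)$ for all $l$, so every hyperplane is totally geodesic. The change to flat coordinates then preserves hyperplanes, and is projective. Hence the $d$ foliations are pencils having one hyperplane in common. Dually, the $d$ branches of $C$ lie on lines through one point.
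\QED

\n{\bf References}

\n[C] S.S. Chern, Abz\"ahlungen f\"ur Gewebe, Abh. Math. Sem. Hamburg 11, 1936, 163-170.
\n[CG] S.S. Chern and P.A. Griffiths, Abel's theorem and webs, Jahresber. Deutsch. Math.-Verein. 80, 1978, 13-110, and 83, 1981, 78-83.
\n[CL] V. Cavalier and D. Lehmann, Ordinary holomorphic webs of codimension one, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11, 2012, 197-214; arXiv:math/0703596.
\n[DL] J.P. Dufour and D. Lehmann, Rank of ordinary webs in codimension one. An effective method, arXiv:1703.03725.
\n[GHL] L. Gruson, Y. Hantout and D. Lehmann, Courbes alg\'ebriques ordinaires et tissus associ\'es, C. R. Math. 350, 2012, 513-518.
\n[Ha] R. Hartshorne, Connectedness of the Hilbert scheme, Publ. Math. IH\'ES 29, 1966.
\n[Hi] A. Hirschowitz, La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables, Manuscripta Math. 50, 1985.
\n[MPP] D. Mar\'{\i}n, J.V. Pereira and L. Pirio, On planar webs with infinitesimal automorphisms, in Inspired by S.S. Chern, Nankai Tracts Math. 11, World Scientific, 2006.
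\n[P] H. Pinkham, Deformations of algebraic varieties with $G_m$ action, Ast\'erisque 20, 1974.
\n[PP1] J.V. Pereira and L. Pirio, An invitation to web geometry, Springer, 2015; arXiv:1107.0595.
\n[PP2] J.V. Pereira and L. Pirio, The classification of exceptional CDQL webs on compact complex surfaces, arXiv:0806.3290.
\n[S] J. Stevens, Non-smoothable curve singularities, arXiv:2504.00854.
\n[T] J.M. Tr\'epreau, Alg\'ebrisation des tissus de codimension 1, la g\'en\'eralisation d'un th\'eor\`eme de Bol, in Inspired by S.S. Chern, Nankai Tracts Math. 11, World Scientific, 2006.

\end{document}
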